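\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\CE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Siegel-Weil type identities]{Siegel-Weil type identities for general linear groups related to parabolic induction from any number of Speh representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take an Eisenstein series on a general linear group, induced from an arbitrary discrete automorphic representation, and any point of a region containing the closed positive chamber. We prove that the multi-residue at this point is an explicit multiple of a regularized value of one other Eisenstein series, attached to the pairwise unlinked segments with the same cuspidal support. We determine when the multiple is nonzero, which representation is obtained, and when derivatives are unavoidable. For two Speh representations we recover the identities of Ginzburg and Soudry.
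\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field, with adele ring $\BA$. The symbols $\tau,\tau',\tau_a$ stand for irreducible, unitary, cuspidal, automorphic representations of general linear groups over $\BA$, normalized so that the central character is trivial on the diagonally embedded $\BR_{>0}$. We write $\Delta(\tau,m)$ for the Speh representation of length $m$, and $\times$ for normalized parabolic induction. Our starting point is the following theorem of Ginzburg and Soudry \cite{GS26}.

\begin{thm}\label{thm GS}
Let $m=m_1+m_2$ and $0\leq i<\min(m_1,m_2)$. The residue at $s=\frac m2-i$ of an Eisenstein series attached to $\Delta(\tau,m_1)|\cdot|^{s/2}\times\Delta(\tau,m_2)|\cdot|^{-s/2}$ is the value at $\zeta=\frac{|m_1-m_2|}{2}$ of an Eisenstein series attached to $\Delta(\tau,k_1)|\cdot|^{\zeta/2}\times\Delta(\tau,k_2)|\cdot|^{-\zeta/2}$. Here $(k_1,k_2)=(m-i,i)$ if $m_1\geq m_2$, and $(k_1,k_2)=(i,m-i)$ otherwise.
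\end{thm}

We extend this to any number of Speh representations, attached to arbitrary cuspidal representations. By \cite{MW89}, this covers every Eisenstein series on a general linear group that is induced from the discrete spectrum.

A \emph{letter} is a representation $\sigma=\tau|\cdot|^x$, $x\in\BC$. We put $\Re\sigma=\Re x$ and $\sigma+z=\sigma|\cdot|^z$. A \emph{line} is a set $\sigma+\BZ$. A \emph{segment} is a representation $\delta=\Delta(\tau,m)|\cdot|^s$, which we identify with its set of letters $\tau|\cdot|^{s+j}$, $j=\frac{1-m}{2},\frac{3-m}{2},\dots,\frac{m-1}{2}$. Letters or segments are \emph{collinear} if they lie on one line. As in \cite{Z80}, two segments are \emph{linked} if their union is a segment and neither contains the other.

Let $\fm=(\delta_1,\dots,\delta_r)$, where $\delta_a=\Delta(\tau_a,m_a)|\cdot|^{s_a}$. For $z\in\BC^r$, put
$$
\rho_{\fm,z}=\delta_1|\cdot|^{z_1}\times\cdots\times\delta_r|\cdot|^{z_r},\qquad \rho_\fm=\rho_{\fm,0}.
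$$
Let $E_\fm(f,z)$ be the Eisenstein series of a smooth, holomorphic section $f_z$ of $\rho_{\fm,z}$. Since the $s_a$ are arbitrary, it is enough to study the point $z=0$. We call $\fm$ \emph{dominant} if $\Re s_1\geq\dots\geq\Re s_r$, and \emph{admissible} if it satisfies the weaker condition
\begin{equation}\label{adm}
\Re(s_a-s_b)\geq-\tfrac12|m_a-m_b|,\qquad a<b.
\end{equation}
For admissible $\fm$ and $a<b$, define
$$
e_{ab}=\begin{cases}1,&\delta_a,\delta_b\text{ are linked},\\ -1,&\tau_a=\tau_b\text{ and }s_a-s_b=-\frac12|m_a-m_b|,\\0,&\text{otherwise}.\end{cases}
$$
When $\fm$ is dominant, $e_{ab}=-1$ simply means $\delta_a=\delta_b$. Put
\begin{equation}\label{Estar}
R_\fm(z)=\prod_{a<b}(z_a-z_b)^{e_{ab}},\qquad E^*_\fm(f,z)=R_\fm(z)E_\fm(f,z).
\end{equation}

\begin{thm}\label{thm hol}
If $\fm$ is admissible, then $E^*_\fm(f,z)$ is holomorphic at $z=0$.
\end{thm}

For dominant $\fm$ this is essentially known; references are given below. Our subject is the automorphic form $E^*_\fm(f,0)$, which depends only on $f_0$.

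The \emph{support} of $\fm$ is the multiset of all its letters. There is exactly one multiset of pairwise unlinked segments with a given support. To find it, cut the set of letters of multiplicity at least $j$ into maximal segments, for each $j\geq1$.

For non-collinear segments $\delta,\delta'$, let $\kappa(\delta,\delta')\geq0$ be the order of vanishing at $s=1$ of the complete $L$-function
$$
L(s,\delta\times\hat\delta')=\prod_{\sigma\in\delta,\ \sigma'\in\delta'}L(s,\sigma\times\hat\sigma').
$$
For collinear segments put $\kappa(\delta,\delta')=0$. Let $\kappa(\fm)=\sum_{a<b}\kappa(\delta_a,\delta_b)$.

Finally, let $\ft$ be the space of vectors $t=(t_\Lambda)$, with one complex coordinate for each line $\Lambda$ meeting the support. For any sequence of segments with this support, we regard $t$ as a value of $z$, by setting $z_a=t_\Lambda$ when $\delta_a\subset\Lambda$. We can now state the main theorem.

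\begin{thm}\label{thm main}
Let $\fm$ be admissible. Let $\fn$ be any admissible ordering, for instance a dominant one, of the pairwise unlinked segments with the same support as $\fm$.

1. The map $\varphi_0\mapsto E^*_\fn(\varphi,0)$ is injective on $\rho_\fn$.

2. There is a surjective intertwining operator $T=\otimes_vT_v:\rho_\fm\to\rho_\fn$, with each $T_v$ unique up to a scalar, and a function $C\not\equiv0$ on $\ft$, with the following properties. The function $C$ is holomorphic at $0$ and vanishes there to order exactly $\kappa(\fn)-\kappa(\fm)\geq0$. For every smooth, holomorphic section $f$, the function $C(t)^{-1}E^*_\fm(f,t)$ on $\ft$ is holomorphic at $0$, and
\begin{equation}\label{SW family}
\mathrm{value}_{t=0}\ C(t)^{-1}E^*_\fm(f,t)=E^*_\fn(\varphi,0),
\end{equation}
where $\varphi$ is any smooth, holomorphic section with $\varphi_0=T(f_0)$. In particular,
\begin{equation}\label{SW}
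E^*_\fm(f,0)=C(0)\,E^*_\fn(\varphi,0).
\end{equation}
\end{thm}

The function $C$ is a ratio of products of Rankin--Selberg $L$-functions, given in \eqref{C}. The operator $T$ is given in \eqref{T}. We have $\kappa(\fm)=\kappa(\fn)$, and so $C(0)\neq0$, whenever $r\leq2$, and whenever the real parts of all the letters are congruent modulo $\BZ$.

\begin{cor}\label{cor}
In Theorem \ref{thm main}, take $\fn$ dominant, and assume that $\kappa(\fm)=\kappa(\fn)$. Let $q$ be the number of pairs of equal segments in $\fn$.

1. Along any complex line through $0$ not contained in a hyperplane $z_a=z_b$, the order of the pole of $E_\fm(f,z)$ at $0$, as $f$ varies, is exactly $\sum_{a<b}e_{ab}$ (a negative order means a zero). The leading coefficients are the forms $E^*_\fm(f,0)$. They make up a representation isomorphic to $\rho_\fn$.

2. If $q=0$, then $E_\fn$ is holomorphic at $0$, and $E^*_\fm(f,0)=C(0)E_\fn(\varphi,0)$.

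3. If $q>0$, then $E^*_\fm(f,0)$ is a derivative of order $q$ of $E_\fn(\varphi,z)$ at $z=0$. Unless it is zero, it is not a finite sum of values $E_{\fm'}(f',0)$, where each $\fm'$ is admissible and $E_{\fm'}$ is holomorphic at $0$ for all sections.
\end{cor}

For two linked segments, $E^*_\fm(f,0)$ is the residue, $\fn$ consists of their union and their intersection, and $q=0$. This gives Theorem \ref{thm GS}, and shows in addition that every value on its right hand side occurs as a residue.

Identities between leading terms of different Eisenstein series go back to Kudla and Rallis \cite{KR94}. Franke's theorem \cite{F98} writes any automorphic form in terms of values and derivatives of Eisenstein series, and it is observed in \cite{GS26} that no derivatives are needed in Theorem \ref{thm GS}. One might hope that the leading term at every point of the closed positive chamber is a value of the unlinked series. This is false, for two reasons, both visible with three segments (Section \ref{sec ex}). Repeated segments in $\fn$ force derivatives, and zeros of $L$-functions in the critical strip can make $C(0)$ vanish. When $C(0)=0$, the identity \eqref{SW family} still gives the leading term along $\ft$. We do not determine the leading term in generic directions at such points. Our second example shows that it need not come from $E_\fn$ at all.

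We now describe earlier work. For two segments, the poles were studied in \cite{HM15}, \cite{Zh22}, \cite{GS25}. Hanzer and Mui\'c \cite{HM15} also study the images, for characters over $\BQ$. Boisseau \cite{B26} determines the possible poles near the positive chamber for any number of segments, and points out that this result is already contained in the work of M\oe glin and Waldspurger \cite{MW89}. He computes the residues in the case where $\Delta(\tau,m-1)$ and $\tau$ join to form $\Delta(\tau,m)$. Our proof of Theorem \ref{thm hol} uses the ideas and the local results of \cite{MW89}. We include it because we need the whole region \eqref{adm}, and because Theorem \ref{thm main} rests on the same formula. To our knowledge, Theorem \ref{thm main} and Corollary \ref{cor} are new for $r\geq3$.

The proof in \cite{GS26} uses a cancellation of poles in a constant term on a larger group. We instead realize $E_\fm$ and $E_\fn$ as restrictions of one normalized cuspidal Eisenstein series to two affine subspaces which meet. For spherical sections of degenerate series, this is a known way to obtain first term identities; see \cite{J98}, \cite{HS23}. The role of the critical zeros is akin to the cubic relations of Kapranov, Schiffmann and Vasserot \cite{KSV12}.

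\section{The cuspidal constant term of $E_\fm(f,z)$}

Let $K$ be the standard maximal compact subgroup. Until the end of the proof of Theorem \ref{thm main}, all vectors are $K$-finite, and sections need only be defined near the point in question. As a $K$-module, $\rho_{\fm,z}$ does not depend on $z$, and its isotypic components have finite dimension. A \emph{unit} is a function which is holomorphic and nonzero at the origin.

The complete $L$-function $L(s,\tau\times\hat\tau')$ satisfies the usual functional equation and has no zeros outside $0<\Re s<1$. It is entire if $\tau\neq\tau'$. If $\tau=\tau'$, its only poles are simple poles at $0$ and $1$. See \cite{JS81}, \cite{Sh81} and the appendix of \cite{MW89}. For $\sigma=\tau|\cdot|^x$ and $\sigma'=\tau'|\cdot|^y$, put
$$
g(\sigma,\sigma')=\begin{cases}L(1+x-y,\tau\times\hat\tau'),&\tau\neq\tau',\\ \big((x-y)^2-1\big)L(1+x-y,\tau\times\hat\tau),&\tau=\tau'.\end{cases}
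$$
For collinear letters, it follows that
\begin{equation}\label{ord g}
\operatorname{ord}_{u=0}g(\sigma+u,\sigma')=\begin{cases}1,&\sigma=\sigma'+1,\\-1,&\sigma=\sigma',\\0,&\text{otherwise}.\end{cases}
\end{equation}
For non-collinear letters, this order is $\kappa(\sigma,\sigma')$.

A \emph{word} is a sequence of letters $\mu=(\mu_1,\dots,\mu_d)$. Put
$$
I(\mu)=\mu_1\times\cdots\times\mu_d,\qquad G(\mu)=\prod_{i<j}g(\mu_i,\mu_j).
$$
We view the elements of $I(\mu)$ as complex valued functions on the adelic group. Functions of $\mu$ are regarded as meromorphic functions of the exponents of its letters. For $w\in S_d$, let $M(w,\mu):I(\mu)\to I(w\mu)$ be the standard intertwining operator, and let $N(w,\mu)=\otimes_vN_v(w,\mu)$ be the normalized one. The normalizing factor is the product of the functions
\begin{equation}\label{rank one}
\frac{L(0,\mu_i\times\hat\mu_j)}{\epsilon(0,\mu_i\times\hat\mu_j)L(1,\mu_i\times\hat\mu_j)}=\frac{g(\mu_j,\mu_i)}{g(\mu_i,\mu_j)}
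\end{equation}
over the pairs $i<j$ inverted by $w$. Hence
\begin{equation}\label{MN}
G(\mu)M(w,\mu)=G(w\mu)N(w,\mu).
\end{equation}
We use the following known facts.

\begin{itemize}
\item[(N1)] $N_v(w'w,\mu)=N_v(w',w\mu)N_v(w,\mu)$.
\item[(N2)] $N_v(w,\cdot)$ is holomorphic at $\mu$ if $\Re\mu_i\geq\Re\mu_j$ for all pairs $i<j$ inverted by $w$. If $\Re\mu_1\geq\dots\geq\Re\mu_d$, then $N_v(w,\mu)\neq0$ for all $w$. See \cite{MW89}, I.10.
\item[(N3)] For $\mu=(\sigma,\sigma)$ and the transposition $w$, we have $M(w,\mu)=-1$ (\cite{KS88}, Prop.~6.3). Since $g$ has a simple pole there, $N(w,\mu)=1$.
\end{itemize}

For an automorphic form $\phi$, let $\phi^c$ be the collection of the cuspidal parts of its constant terms along all standard parabolic subgroups. If $\phi^c=0$, then $\phi=0$. If $\phi(z)$ is an Eisenstein series times a scalar meromorphic function, then $\phi(z)$ and $\phi(z)^c$ have the same polar set. See \cite{MW95}, I.3.4 and I.4.10.

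By \cite{MW89}, the map $\phi\mapsto\phi^c$ embeds a segment $\delta$ in $I(\mu)$, where $\mu$ lists the letters of $\delta$ in increasing order. Its image is the image of the normalized operator which takes the decreasing order to the increasing one. Let $\mu_\fm(z)$ be the word obtained by writing down $\delta_1+z_1,\dots,\delta_r+z_r$, one after the other, each in increasing order. Put $\mu_\fm=\mu_\fm(0)$. By induction in stages, we regard $\rho_{\fm,z}$ as a subspace of $I(\mu_\fm(z))$.

Let $W_\fm\subset S_d$ be the set of \emph{shuffles}, that is, of permutations which keep the order of the letters inside each segment. The usual unfolding (\cite{MW95}, II.1.7; for $r=2$, compare \cite{GS26}, Section 2) gives
\begin{equation}\label{CT}
E_\fm(f,z)^c=\sum_{w\in W_\fm}M(w,\mu_\fm(z))f_z.
\end{equation}
The other Bruhat cells do not contribute, because a Speh representation has a cuspidal component along one standard parabolic subgroup only. A shuffle inverts only letters of different segments, so each term of \eqref{CT} is a well defined meromorphic function of $z$.

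Restrict $z$ to a generic line through $0$. The Laurent coefficients of the term indexed by $w$ are sums of products of elements of $I(w\mu_\fm)$ with polynomials in the logarithms of the absolute values of the determinants of the blocks. The spaces of such functions, for different words, are linearly independent. We may therefore speak of the \emph{$\nu$-component} of a Laurent coefficient of $E_\fm(f,z)^c$, for any word $\nu$.

\begin{lem}\label{lem A}
Let $\fm$ be admissible, and put $A_\fm(z)=G(\mu_\fm(z))/R_\fm(z)$. Then, up to a unit,
$$
A_\fm(z)=\prod_{a<b}(z_a-z_b)^{\kappa(\delta_a,\delta_b)}.
$$
\end{lem}

\begin{proof}
By \eqref{ord g}, two letters of the same segment contribute a nonzero constant to $G(\mu_\fm(z))$. Two segments $\delta_a,\delta_b$, $a<b$, contribute a function of $z_a-z_b$. If they are not collinear, its order at $0$ is $\kappa(\delta_a,\delta_b)$, and $e_{ab}=0$.

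Let $x^-,x^+$ be the lowest and highest exponents of $\delta_a$, and $y^-,y^+$ those of $\delta_b$. Note that
\begin{equation}\label{max}
\Re(s_a-s_b)+\tfrac12|m_a-m_b|=\max\big(\Re(x^--y^-),\Re(x^+-y^+)\big).
\end{equation}
Suppose that the segments are collinear. By \eqref{ord g}, the order is
$$
|\delta_a\cap(\delta_b+1)|-|\delta_a\cap\delta_b|.
$$
This equals $1$ if $y^-<x^-\leq y^++1\leq x^+$, equals $-1$ if $x^-\leq y^-\leq x^+\leq y^+$, and is $0$ otherwise. By \eqref{adm} and \eqref{max}, the first case occurs exactly when the segments are linked, and the second exactly when \eqref{max} is zero. Thus the order is $e_{ab}$.
\end{proof}

For $w\in W_\fm$, collect the factors \eqref{rank one} according to pairs of segments:
$$
\frac{G(w\mu_\fm(z))}{G(\mu_\fm(z))}=\prod_{a<b}r_{ab}(w,z_a-z_b).
$$

\begin{lem}\label{lem tel}
Let $\fm$ be admissible. If $\delta_a,\delta_b$ are not collinear, then $r_{ab}(w,u)$ is holomorphic at $u=0$. Also, if both $(\delta,\delta')$ and $(\delta',\delta)$ are admissible, then $\kappa(\delta,\delta')=\kappa(\delta',\delta)$.
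\end{lem}

\begin{proof}
Let $x_1,\dots,x_m$ and $y_1,\dots,y_{m'}$ be the exponents of $\delta_a$ and $\delta_b$, in increasing order. Write $L(s)=L(s,\tau_a\times\hat\tau_b)$. Up to a unit,
$$
r_{ab}(w,u)=\prod_{(i,j)\in Y}\frac{L(u+x_i-y_j)}{L(1+u+x_i-y_j)},
$$
where $Y$ is the set of inverted pairs. Since the segments are not collinear, none of these $L$-functions has a pole at $u=0$. Since $w$ is a shuffle, $(i,j)\in Y$ implies $(i',j')\in Y$ for $i'\geq i$, $j'\leq j$.

By \eqref{max}, either $\Re x_m\geq\Re y_{m'}$ or $\Re x_1\geq\Re y_1$. In the first case, the product over $i$, for fixed $j$, telescopes and leaves the denominator $L(1+u+x_m-y_j)$. In the second case, the product over $j$, for fixed $i$, leaves the denominator $L(1+u+x_i-y_1)$. At $u=0$ these arguments have real part at least $1$, so the denominators do not vanish.

For the last assertion, we may assume that $\delta,\delta'$ are not collinear. Take $\fm=(\delta,\delta')$ and let $w$ interchange the two segments. Then $r_{12}$ has order $\kappa(\delta',\delta)-\kappa(\delta,\delta')$, which is therefore non-negative. The opposite inequality follows by symmetry.
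\end{proof}

\section{The intertwining operator $N_\fm(z)$}

Fix a word $\lambda$ which lists the support of $\fm$ with weakly decreasing real parts, and with equal letters adjacent. We use the same $\lambda$ for all sequences with this support. Choose $w_\fm\in S_d$ with $w_\fm\lambda=\mu_\fm$, and put
$$
\lambda_\fm(z)=w_\fm^{-1}\mu_\fm(z),\qquad N_\fm(z)=N(w_\fm,\lambda_\fm(z)).
$$
By (N2), $N_\fm(z)$ is holomorphic at $0$, and its local components $N_{\fm,v}(0)$ are nonzero. It takes values in $\rho_{\fm,z}$. Indeed, by (N1) and (N2), it is the composition of an operator which arranges each segment in decreasing order with the operator which then reverses each segment. We show in this section that $N_\fm(0)$ is onto $\rho_\fm$ when $\fm$ is admissible.

Fix a place $v$, finite or infinite. By a standard module we mean a product of essentially square-integrable representations, with weakly decreasing real exponents. It has a unique irreducible quotient, which occurs in it with multiplicity one and depends only on the multiset of factors. For $\eta$ unitary and square-integrable, let $u(\eta,m)$ be the irreducible quotient of $\eta|\cdot|^{\frac{m-1}{2}}\times\cdots\times\eta|\cdot|^{\frac{1-m}{2}}$. We need two results of \cite{MW89}.

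\begin{itemize}
\item[(L1)] We can write $\tau_v=\times_i\,\eta_i|\cdot|^{\alpha_i}$, with $\eta_i$ unitary and square-integrable and $-\frac12<\alpha_i<\frac12$. Then $\Delta(\tau,m)_v=\times_i\,u(\eta_i,m)|\cdot|^{\alpha_i}$. See I.11.
\item[(L2)] The representation $u(\eta,m)|\cdot|^y\times u(\eta',m')|\cdot|^{y'}$ is irreducible if $|\Re(y-y')|<1+\frac12|m-m'|$. This is a special case of the irreducibility of products which are not linked in the sense of I.6.3; see I.6.3 and I.9.
\end{itemize}

\begin{lem}\label{lem std}
Let $u_k=u(\eta_k,m_k)|\cdot|^{y_k}$ and $\beta_k^\pm=\Re y_k\pm\frac{m_k-1}{2}$, for $1\leq k\leq p$. Assume that
\begin{equation}\label{loc adm}
\min(\beta_l^+-\beta_k^+,\ \beta_l^--\beta_k^-)<1,\qquad k<l.
\end{equation}
Then $u_1\times\cdots\times u_p$ is a quotient of a standard module whose factors are the $\eta_k|\cdot|^{y_k+j}$, $j=\frac{1-m_k}{2},\dots,\frac{m_k-1}{2}$, $1\leq k\leq p$.
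\end{lem}

\begin{proof}
We use induction on $\sum m_k$. Among the indices $l$ for which $\beta_l^+$ is maximal, choose one for which $\beta_l^-$ is maximal. The left side of \eqref{loc adm} equals $\Re(y_l-y_k)-\frac12|m_k-m_l|$. For $k<l$, the inequality also holds with $k$ and $l$ interchanged, since $\beta_k^+\leq\beta_l^+$. By (L2), $u_k\times u_l$ is irreducible, hence isomorphic to $u_l\times u_k$. So we may move $u_l$ to the first place.

Now $u_l$ is a quotient of $\eta_l|\cdot|^{y_l+\frac{m_l-1}{2}}\times u_l'$, where $u_l'=u(\eta_l,m_l-1)|\cdot|^{y_l-\frac12}$ is omitted if $m_l=1$. The sequence formed by $u_l'$, followed by the remaining $u_k$, satisfies \eqref{loc adm}. Indeed, for $k\neq l$, either $\beta_k^+-(\beta_l^+-1)<1$, or else $\beta_k^+=\beta_l^+$ and then $\beta_k^-\leq\beta_l^-$. Apply the induction hypothesis to this sequence. The factor which we split off has the largest real exponent, so the result is again a standard module.
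\end{proof}

\begin{prop}\label{prop onto}
Let $\fm$ be admissible. The space $\operatorname{Hom}(I(\lambda)_v,\rho_{\fm,v})$ is spanned by $N_{\fm,v}(0)$, and this operator is surjective. Hence $N_\fm(0):I(\lambda)\to\rho_\fm$ is surjective.
\end{prop}

\begin{proof}
Write $\rho_{\fm,v}$ as a product of twisted representations $u(\eta,m)$, using (L1). Any two of the $\alpha_i$ differ by less than $1$, so \eqref{adm} implies \eqref{loc adm}. The same applies to $I(\lambda)_v$, since $\lambda$ is a dominant sequence of segments of length one. By Lemma \ref{lem std}, both representations are quotients of standard modules with the same factors. Thus they have the same unique irreducible quotient $J$, and $J$ occurs in each of them once.

The image of a nonzero map $I(\lambda)_v\to\rho_{\fm,v}$ has $J$ as a quotient. It cannot lie in the maximal proper submodule of $\rho_{\fm,v}$, where $J$ does not occur. So the map is onto. It follows that composition with $\rho_{\fm,v}\to J$ embeds $\operatorname{Hom}(I(\lambda)_v,\rho_{\fm,v})$ in the one dimensional space $\operatorname{Hom}(I(\lambda)_v,J)$. The global assertion follows, since $N_{\fm,v}(0)$ preserves the normalized spherical vectors for almost all $v$.
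\end{proof}

On each $K$-isotypic component, $N_\fm(z)$ is a holomorphic family of linear maps between finite dimensional spaces. It is onto at $z=0$, so it has a holomorphic right inverse near $0$. This gives the following.

\begin{cor}\label{cor lift}
Let $\fm$ be admissible. Near $z=0$, every holomorphic section of $\rho_{\fm,z}$ has the form $N_\fm(z)\Phi$, where $\Phi$ is a holomorphic section of $I(\nu)$, for $\nu$ near $\lambda$, evaluated at $\nu=\lambda_\fm(z)$. Every vector in the kernel of $N_\fm(0)$ is the value at $\lambda$ of such a section $\Phi$ with $N_\fm(z)\Phi\equiv0$.
\end{cor}

\section{Proof of Theorem \ref{thm hol}}

Let $\Phi$ be a holomorphic section of $I(\nu)$, for $\nu$ near $\lambda$. Let $E(\Phi,\nu)$ be its cuspidal Eisenstein series, and put $\CE(\Phi,\nu)=G(\nu)E(\Phi,\nu)$. By \eqref{MN} and \eqref{CT},
\begin{equation}\label{CT cusp}
\CE(\Phi,\nu)^c=\sum_{w\in S_d}G(w\nu)N(w,\nu)\Phi.
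\end{equation}

\begin{prop}\label{prop cusp}
$\CE(\Phi,\nu)$ is holomorphic at $\nu=\lambda$.
\end{prop}

\begin{proof}
By (N2), all the operators in \eqref{CT cusp} are holomorphic at $\lambda$. Near $\lambda$, the functions $G(w\nu)$ have at most simple poles, along the hyperplanes $\nu_i=\nu_j$ for which $\lambda_i=\lambda_j$. Fix such a hyperplane $X$, and let $u$ be the transposition $(i,j)$.

Equal letters of $\lambda$ are adjacent. Hence $u=y^{-1}u_0y$, where $y$ fixes $\lambda$ and $u_0$ is a simple transposition fixing $\lambda$. The operators $N(y,\nu)$ and $N(y^{-1},y\nu)$ are holomorphic near $\lambda$ and inverse to each other. By (N1) and (N3), $N(u,\nu)=1$ on $X$. Therefore $N(wu,\nu)=N(w,\nu)$ on $X$. The sum of the terms $w$ and $wu$ in \eqref{CT cusp} is
$$
\big(G(w\nu)+G(wu\nu)\big)N(w,\nu)\Phi+G(wu\nu)\big(N(wu,\nu)-N(w,\nu)\big)\Phi.
$$
The second summand has no pole along $X$. Neither has the first, since its scalar factor is invariant under the reflection $u$ and has at most a simple pole along $X$. So \eqref{CT cusp} is holomorphic at $\lambda$, and hence so is $\CE(\Phi,\nu)$.
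\end{proof}

\begin{prop}\label{prop res}
For $z$ near $0$,
\begin{equation}\label{restriction}
\CE(\Phi,\lambda_\fm(z))=G(\mu_\fm(z))\,E_\fm(N_\fm(z)\Phi,z).
\end{equation}
\end{prop}

\begin{proof}
We may take $z$ generic. Put $\mu=\mu_\fm(z)$. Its letters are distinct, so each term of \eqref{CT cusp} is holomorphic at $\lambda_\fm(z)$, and
$$
\CE(\Phi,\lambda_\fm(z))^c=\sum_{w\in S_d}G(w\mu)N(ww_\fm,\lambda_\fm(z))\Phi.
$$
If $w$ is not a shuffle, then for two consecutive letters $\sigma,\sigma+1$ of some segment, $\sigma+1$ precedes $\sigma$ in $w\mu$. Then $G(w\mu)=0$, by \eqref{ord g}. If $w$ is a shuffle, then by (N1) and \eqref{MN} its term equals
$$
G(w\mu)N(w,\mu)N_\fm(z)\Phi=G(\mu)M(w,\mu)N_\fm(z)\Phi.
$$
By \eqref{CT}, the two sides of \eqref{restriction} have the same cuspidal constant term.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm hol}.}
By Corollary \ref{cor lift}, we may write $f_z=N_\fm(z)\Phi$. By the last two propositions, $A_\fm(z)E^*_\fm(f,z)$ is holomorphic at $0$. By Lemma \ref{lem A}, the polar divisor of $E^*_\fm(f,z)$ near $0$ is then contained in the union of the hyperplanes $z_a=z_b$ for which $\delta_a,\delta_b$ are not collinear. On the other hand,
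$$
E^*_\fm(f,z)^c=R_\fm(z)\sum_{w\in W_\fm}\prod_{a<b}r_{ab}(w,z_a-z_b)\cdot N(ww_\fm,\lambda_\fm(z))\Phi.
$$
By (N2) and Lemma \ref{lem tel}, the poles of this expression near $0$ lie on the hyperplanes $z_a=z_b$ for which $\delta_a,\delta_b$ are collinear. The two families have no hyperplane in common, so the polar divisor is empty. \qed

\medskip

For $t\in\ft$, the word $\lambda_\fm(t)$ is obtained from $\lambda$ by shifting the letters of each line $\Lambda$ by $t_\Lambda$. It does not depend on $\fm$. Restricting \eqref{restriction} to $\ft$, we get the following.

\begin{cor}\label{cor comp}
Let $\fm,\fm'$ be admissible, with the same support. For $t\in\ft$ near $0$,
\begin{equation}\label{comp}
A_\fm(t)E^*_\fm(N_\fm(t)\Phi,t)=A_{\fm'}(t)E^*_{\fm'}(N_{\fm'}(t)\Phi,t).
\end{equation}
\end{cor}

Non-collinear segments are shifted independently by $\ft$. Hence, by Lemma \ref{lem A}, neither $A_\fm$ nor $A_{\fm'}$ vanishes identically on $\ft$. This is why we use all of $\ft$: at $t=0$, both sides of \eqref{comp} may be zero.

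\section{Proof of the first part of Theorem \ref{thm main}}

Let $\fn=(\delta_1,\dots,\delta_r)$ consist of pairwise unlinked segments. We first treat a particular ordering. Assume that the lowest letters of $\delta_1,\dots,\delta_r$ have weakly decreasing real parts. Assume also that segments with the same lowest letter are adjacent, and have weakly decreasing lengths. By \eqref{max}, this ordering is admissible, and $e_{ab}=-1$ only when $\delta_a=\delta_b$. Thus $R_\fn=1/D$, where
\begin{equation}\label{D}
D(z)=\prod_{a<b,\ \delta_a=\delta_b}(z_a-z_b).
\end{equation}
Let $q=\deg D$. Let $S\subset S_r$ be the group which permutes equal segments. We also view $S$ as a subset of $W_\fn$. The next lemma is a form of a familiar property of Lyndon words.

\begin{lem}\label{lem shuffle}
If $w\in W_\fn$ and $w\mu_\fn=\mu_\fn$, then $w\in S$.
\end{lem}

\begin{proof}
Let $\sigma$ be the lowest letter of $\delta_1$. The word $w\mu_\fn$ begins with $\sigma,\sigma+1,\dots,\sigma+m_1-1$. Its first letter comes from a segment $\delta_a$ with lowest letter $\sigma$. No segment begins with $\sigma+j$, $j\geq1$. Since $w$ is a shuffle, it follows that the next $m_1-1$ letters also come from $\delta_a$. Thus $m_a\geq m_1$, and by the choice of the ordering, $\delta_a=\delta_1$. Remove these letters and continue by induction.
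\end{proof}

\begin{prop}\label{prop inj}
For the ordering above, $E^*_\fn(\varphi,0)=0$ implies $\varphi_0=0$.
\end{prop}

\begin{proof}
Put $z=\varepsilon z^0$, with $z^0$ generic. By \eqref{CT} and Lemma \ref{lem shuffle}, the $\mu_\fn$-components of the Laurent coefficients of $E^*_\fn(\varphi,z)^c$ are the Laurent coefficients of
\begin{equation}\label{component}
\varepsilon^{-q}D(z^0)^{-1}\sum_{u\in S}M(u,\mu_\fn(z))\varphi_z.
\end{equation}
By Theorem \ref{thm hol}, this function is holomorphic at $\varepsilon=0$.

On $\rho_{\fn,z}$, the operator $M(u,\mu_\fn(z))$ is the standard intertwining operator which permutes the Speh representations. Apply \eqref{component} to a sequence of just two equal segments. We find that the operator interchanging them is holomorphic at $z_1=z_2$, with value $-1$. In general, $S$ is generated by interchanges of adjacent equal segments. So for $u\in S$, the operator $M(u,\mu_\fn(z))$ on $\rho_{\fn,z}$ is holomorphic at $z=0$, with value $\sgn(u)$.

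Let $h=\operatorname{diag}(h_1,\dots,h_r)$, where $h_a$ is a scalar matrix, with entries in $\BR_{>0}$, of the same size as the group of $\delta_a$. Put $H_a=\log|\det h_a|$. For any element $x$ of the adelic group,
$$
\big(M(u,\mu_\fn(z))\varphi_z\big)(hx)=\chi(h)\,e^{\langle uz,H\rangle}\big(M(u,\mu_\fn(z))\varphi_z\big)(x),
$$
where the character $\chi$ does not depend on $u$ or $z$. Therefore the value of \eqref{component} at $\varepsilon=0$, evaluated at $hx$, is $\chi(h)$ times a polynomial in $H$ of degree at most $q$. Its homogeneous part of degree $q$ is
$$
\frac{\varphi_0(x)}{q!\,D(z^0)}\sum_{u\in S}\sgn(u)\langle uz^0,H\rangle^q=c\,D(H)\varphi_0(x),\qquad c\neq0.
$$
For the last equality, note that $\sum_u\sgn(u)e^{\langle uz,H\rangle}$ is a product of determinants $\det(e^{z_aH_b})$. The lowest term of each of them is a nonzero multiple of the product of the Vandermonde determinants in $z$ and in $H$. Thus $E^*_\fn(\varphi,0)=0$ forces $\varphi_0(x)=0$ for all $x$.
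\end{proof}

Now let $\fn'$ be any other admissible ordering of the same segments. By Lemmas \ref{lem A} and \ref{lem tel}, $A_{\fn'}(t)/A_\fn(t)$ is a unit on $\ft$. By Corollary \ref{cor comp} and Proposition \ref{prop onto}, the maps $E^*_{\fn'}(\cdot,0)$ and $E^*_\fn(\cdot,0)$ have the same image. This image is isomorphic to $\rho_\fn$, by Proposition \ref{prop inj}. The representations $\rho_{\fn'}$ and $\rho_\fn$ contain each $K$-type with the same finite multiplicity. Hence $E^*_{\fn'}(\cdot,0)$ is injective as well. This proves the first part of Theorem \ref{thm main}. \qed

\section{Proof of the second part of Theorem \ref{thm main}}

Let $\fm,\fn$ be as in the theorem. Define
\begin{equation}\label{C}
C(t)=\frac{A_\fn(t)}{A_\fm(t)},\qquad t\in\ft.
\end{equation}
Then \eqref{comp} reads
\begin{equation}\label{key}
E^*_\fm(N_\fm(t)\Phi,t)=C(t)\,E^*_\fn(N_\fn(t)\Phi,t).
\end{equation}
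By Proposition \ref{prop onto} and the first part of the theorem, we can choose $\Phi$, and an element of the group, at which $E^*_\fn(N_\fn(0)\Phi,0)$ is nonzero. Then \eqref{key} and Theorem \ref{thm hol} show that $C$ is holomorphic at $0$. By Lemma \ref{lem A}, $C$ is a unit times a product of integral powers of the differences $t_\Lambda-t_{\Lambda'}$, of total degree $\kappa(\fn)-\kappa(\fm)$. All the exponents must be non-negative, so the order of vanishing is as stated.

Next we construct $T$. Take a vector in the kernel of $N_\fm(0)$. By Corollary \ref{cor lift}, it is the value at $\lambda$ of a section $\Phi$ with $N_\fm(z)\Phi\equiv0$. Since $C\not\equiv0$, \eqref{key} gives $E^*_\fn(N_\fn(t)\Phi,t)=0$ for all $t$ near $0$. Put $t=0$ and use the first part of the theorem. We get $N_\fn(0)\Phi=0$. Thus
$$
\ker N_\fm(0)\subset\ker N_\fn(0).
$$
Both operators are tensor products of nonzero local operators, so the same inclusion holds at each place. By Proposition \ref{prop onto}, there are unique surjective maps $T_v:\rho_{\fm,v}\to\rho_{\fn,v}$ such that $T=\otimes_vT_v$ satisfies
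\begin{equation}\label{T}
T\circ N_\fm(0)=N_\fn(0).
\end{equation}
Composition with $N_{\fm,v}(0)$ embeds $\operatorname{Hom}(\rho_{\fm,v},\rho_{\fn,v})$ in $\operatorname{Hom}(I(\lambda)_v,\rho_{\fn,v})$, which is one dimensional. So $T_v$ is unique up to a scalar.

Given $f$, write $f_z=N_\fm(z)\Phi$. By \eqref{key}, $C(t)^{-1}E^*_\fm(f,t)=E^*_\fn(N_\fn(t)\Phi,t)$. This is holomorphic at $0$, and $N_\fn(0)\Phi=T(f_0)$ by \eqref{T}. This proves \eqref{SW family} and \eqref{SW}.

It remains to pass from $K$-finite to smooth sections. By \cite{L08}, at each fixed finite level, the Eisenstein series is a meromorphic family of continuous operators on the smooth vectors. By the Casselman--Wallach theorem, $T$ extends to a continuous surjection between the spaces of smooth vectors. Theorem \ref{thm hol} and the second part of Theorem \ref{thm main} assert the vanishing, or the equality, of certain Laurent coefficients of these families. They therefore extend by density. The kernel of $E^*_\fn(\cdot,0)$ is closed and $K$-invariant, and contains no nonzero $K$-finite vector, so it is zero. This completes the proof of Theorem \ref{thm main}. \qed

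\medskip

\noindent{\bf Proof of Corollary \ref{cor}.}
Put $e=\sum_{a<b}e_{ab}$. If $z^0$ has distinct coordinates, then
$$
E_\fm(f,\varepsilon z^0)=\varepsilon^{-e}R_\fm(z^0)^{-1}\big(E^*_\fm(f,0)+O(\varepsilon)\big).
$$
Since $C(0)\neq0$ and $T$ is onto, the first part follows from Theorem \ref{thm main}.

As $\fn$ is dominant, $E_\fn(\varphi,z)=D(z)E^*_\fn(\varphi,z)$, with $D$ as in \eqref{D}. If $q=0$, then $D=1$, and we get the second part. In general, applying the differential operator $D(\partial/\partial z)$ to $E_\fn(\varphi,z)$ at $z=0$ gives a positive multiple of $E^*_\fn(\varphi,0)$. This is the first assertion of the third part.

Let $\fm'$ be admissible, and suppose that its segments with indices $a,b$ are linked. The hyperplane $z_a=z_b$ contains the space $\ft$ of $\fm'$. By Theorem \ref{thm main}, for a suitable section, $E^*_{\fm'}$ does not vanish identically on this space. So $E_{\fm'}$ has a pole along $z_a=z_b$. Consequently, if $E_{\fm'}$ is holomorphic at $0$ for all sections, then the segments of $\fm'$ are pairwise unlinked.

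Now let $q>0$, and suppose that $E^*_\fm(f,0)$ is a finite sum of values $E_{\fm'}(f',0)$ of such series. If $\fm'$ has the same support as $\fm$, then it is an ordering of $\fn$. In this case $1/R_{\fm'}$ is a polynomial vanishing at $0$, and $E_{\fm'}(f',0)=0$ by Theorem \ref{thm hol}. If $\fm'$ has a different support, then $E_{\fm'}(f',0)^c$ has no $\nu$-component for any rearrangement $\nu$ of $\mu_\fm$. These are the only components that $E^*_\fm(f,0)^c$ can have. Hence $E^*_\fm(f,0)=0$. \qed

\section{Two examples}\label{sec ex}

\noindent{\bf A residue which is a derivative.}
Let
$$
\fm=\big(\tau|\cdot|^{\frac12},\ \Delta(\tau,2),\ \tau|\cdot|^{-\frac12}\big).
$$
This sequence is dominant, $R_\fm(z)=z_1-z_3$, and $\fn=(\Delta(\tau,2),\Delta(\tau,2))$. All the letters are collinear, so $C(0)\neq0$. By \eqref{SW},
$$
\mathrm{value}_{z=0}\,(z_1-z_3)E_\fm(f,z)=C(0)\,\frac{d}{d\zeta}\Big|_{\zeta=0}E_\fn\big(\varphi,(\tfrac\zeta2,-\tfrac\zeta2)\big).
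$$
These residues, along a single simple pole, make up a representation isomorphic to $\Delta(\tau,2)\times\Delta(\tau,2)$. By Corollary \ref{cor}, no nonzero one is a sum of values of Eisenstein series at points of holomorphy in the closed positive chamber. So the absence of derivatives in Theorem \ref{thm GS} does not persist for three segments.

\medskip

\noindent{\bf A point where $C(0)=0$.}
Let $F=\BQ$, and let $\frac12+i\gamma$, $\gamma\in\BR$, be a zero of the complete Riemann zeta function $\xi$. On $\GL_3$, take
$$
\fm=\big(|\cdot|^{\frac12},\ |\cdot|^{i\gamma},\ |\cdot|^{-\frac12}\big),\qquad \fn=\big(|\cdot|^{i\gamma},\ \Delta(1,2)\big).
$$
Both sequences are dominant, and $R_\fm(z)=z_1-z_3$. There are two lines. Let $u$ be the shift of $|\cdot|^{i\gamma}$ relative to the other line. Then \eqref{C} gives
$$
C=\frac{\operatorname{Res}_{s=1}\xi(s)}{\xi(2)}\cdot\frac{\xi(\frac12+i\gamma+u)}{\xi(\frac32-i\gamma-u)}.
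$$
A factor of this kind appears in the computation of the spherical residues on $\mathrm{SL}_3$ in \cite{H26}.

Here $C(0)=0$, so $E^*_\fm(f,0)=0$ for all $f$. Although $z_1=z_3$ is a polar hyperplane, $E_\fm(f,z)$ therefore has a finite limit at $0$ along every line not contained in it. By \eqref{CT}, along a generic line, the $\mu_\fm$-component of this limit is $f_0$. In $\mu_\fm$ the letter $|\cdot|^{\frac12}$ precedes $|\cdot|^{-\frac12}$, and this happens in no shuffle of $\fn$. Thus, for $f_0\neq0$, the leading term of $E_\fm(f,z)$ along a generic line is neither a value nor a derivative of $E_\fn$. The assumption $\kappa(\fm)=\kappa(\fn)$ in Corollary \ref{cor} therefore cannot be removed.

\end{document}
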